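\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\Xh}{\widehat X}
\newcommand{\DF}{\mathrm{DF}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\title[Slope semistability from the mean value inequality]
{Slope semistability of cscK manifolds\\ from the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ross and Thomas proved that a polarised manifold with a constant scalar
curvature K\"ahler metric is slope semistable with respect to every subscheme.
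Their proof rests on Donaldson's theorem that such a manifold is K-semistable.
We give a short, self-contained proof of both results by multiplying pairs of
sections of $L^k$. The analytic input is the sub-mean value inequality. We use
no Bergman kernel expansion, $\bar\partial$-estimate, energy functional or Chow
weight.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex projective manifold of dimension $n\ge1$ and $L$
an ample line bundle. We write line bundles additively and omit pullbacks. Put
\[
R_k=H^0(X,kL),\qquad N_k=\dim R_k=a_0k^n+a_1k^{n-1}+O(k^{n-2}),\qquad
\mu=\mu(X)=\frac{a_1}{a_0}.
\]
Let $Z\subsetneq X$ be any nonempty closed subscheme, and let $\Xh$ be the
blow-up along $Z$, with exceptional divisor $E$. The Seshadri constant is
$\epsilon(Z)=\sup\{x: L-xE\text{ is ample}\}$. The Euler characteristic
$\chi(\Xh,kL-jE)$ is a polynomial of degree at most $n$ in $(k,j)$. Write its
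homogeneous parts of degrees $n$ and $n-1$ as $k^na_0(j/k)$ and
$k^{n-1}a_1(j/k)$. Then $a_0(x)=(L-xE)^n/n!$ is positive on $[0,\epsilon(Z))$,
and $a_0(0)=a_0$. The pair $(X,L)$ is \emph{slope semistable} if
\begin{equation}\label{slope}
\mu_c(\cI_Z):=\frac{\int_0^c\bigl(a_1(x)+\frac12a_0'(x)\bigr)\,dx}
{\int_0^ca_0(x)\,dx}\ \le\ \mu
\qquad\text{for all $Z$ and all } c\in(0,\epsilon(Z)].
\end{equation}

\begin{thm}[Ross--Thomas, Donaldson]\label{main}
If $c_1(L)$ contains a constant scalar curvature K\"ahler (cscK) metric, then
$(X,L)$ is slope semistable. Moreover,
\[
\text{cscK}\ \Longrightarrow\ \text{K-semistable}\ \Longrightarrow\
\text{slope semistable}.
\]
\end{thm}

Nothing is assumed about the automorphisms of $X$, and $Z$ may be singular or
non-reduced.

\subsection*{Known proofs}
Ross and Thomas proved the second implication using the deformation to the
normal cone: see \cite[Theorem 4.2]{RT1} for smooth $Z$ and
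\cite[Theorem 4.18]{RT2} in general. They quote the first implication from
Donaldson \cite{D2}, whose proof is the simplest I know of. Even for a cscK
metric, that proof has three substantial ingredients:
\begin{enumerate}
\item the Tian--Catlin--Zelditch--Lu expansion of the Bergman kernel (see
\cite{Ze,Lu}), including the scalar curvature term and control of two
derivatives;
\item monotonicity of a moment map as a one-parameter subgroup degenerates
$X\subset\PP^N$ to a limit cycle;
\item a formula of equivariant Riemann--Roch type on the limit, which may be
singular and non-reduced.
\end{enumerate}
Other proofs use the existence of balanced metrics \cite{D1}, or a lower bound
for the K-energy together with its asymptotics along a degeneration
\cite{St,DR,SD}. A direct approach to \eqref{slope} through partial Bergman
kernels, proposed by Thomas and his collaborators, was carried out in the toric
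case by Pokorny and Singer \cite{PS}.

\subsection*{What is new}
We prove all of Theorem \ref{main} without any of (1)--(3). The implication
from cscK to \eqref{slope} is complete at the end of Section \ref{sec:slope},
and uses no degeneration of $X$.

The idea is to compare degrees $k$ and $2k$. Let $\bar w(k)$ be the mean order
of vanishing along $Z$, capped at $ck$, of a basis of $R_k$ adapted to these
orders. Inequality \eqref{slope} says exactly that
$\lim\,(\bar w(2k)-2\bar w(k))\ge0$. The order of a product is at least the sum
of the orders. We average this fact against the squared matrix entries of the
multiplication map $R_k\otimes R_k\to R_{2k}$. Two upper bounds show that this
averaging is almost uniform, and both follow from the sub-mean value inequality.
To my knowledge this argument is new, as is the second-order estimate for the
multiplication map in Proposition \ref{mv}(b).

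Several ideas are borrowed. Bounding the Bergman kernel by the sub-mean value
inequality and comparing with a dimension count is familiar at leading order
\cite{Be}. Finski \cite{Fi} studied multiplication as restriction to the
diagonal of $X\times X$, and found its norm up to a factor $1+O(1/k)$; we need
the next term. Stability of graded algebras in terms of their multiplication
maps appears in \cite{BN}, and our averaging is an approximate form of the easy
half of the Kempf--Ness theorem \cite{KN}. The use of filtrations comes from
\cite{WN,Sz}, and the trapezium rule is used as in \cite{RT1}. No result of
these papers is assumed.

Besides textbook generalities, we use two standard theorems. The first is
Riemann--Roch, in the form $a_0=L^n/n!$ and
$a_1=c_1(X)\cdot L^{n-1}/(2(n-1)!)$. The second is due to Serre: for a coherent
sheaf $\mathcal G$ on $\PP^N$, the module $\bigoplus_{k\ge0}H^0(\mathcal G(k))$
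is finitely generated over the polynomial ring,
$h^0(\mathcal G(k))=O(k^{\dim\operatorname{supp}\mathcal G})$, and
$\mathcal G(k)$ has no higher cohomology for $k\gg0$.

\section{Two mean value inequalities}

Let $\omega\in c_1(L)$ be cscK, and give $L$ a Hermitian metric with Chern form
$\omega$. In holomorphic coordinates, let $e^{-\varphi}$ be the squared length
of a holomorphic frame of $L$. Put $g_{i\bar j}=\partial_i\partial_{\bar j}\varphi$
and $J=\det(g_{i\bar j})$. Then
\[
\omega=\tfrac{i}{2\pi}\partial\bar\partial\varphi,\qquad
dV:=\frac{\omega^n}{n!}=J\,d\lambda,\qquad
S:=-\tfrac12\,g^{i\bar j}\partial_i\partial_{\bar j}\log J,
\]
where $d\lambda$ is $\pi^{-n}$ times Lebesgue measure and $S$ is the normalised
scalar curvature. Riemann--Roch gives $\int_XdV=a_0$ and $\int_XS\,dV=a_1$. So
$d\nu=dV/a_0$ is a probability measure, and the cscK condition reads
$S\equiv\mu$.

\begin{prop}\label{mv}
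There are positive numbers $\eta_k=O(k^{-2})$ such that, for all large $k$, all
$x\in X$, all $s\in R_k$ and all $G\in H^0(X\times X,kL\boxtimes kL)$,
\begin{align}
|s(x)|^2&\le(1+\eta_k)\,N_k\int_X|s|^2\,d\nu,\tag{a}\\
\int_X|G(y,y)|^2\,d\nu(y)&\le(1+\eta_k)\,\frac{N_k^2}{N_{2k}}
\int_{X\times X}|G|^2\,d\nu\,d\nu.\tag{b}
\end{align}
\end{prop}

\subsection*{Normal charts}
We need K\"ahler normal coordinates that depend smoothly on their centre. For
$x,y$ in a coordinate patch with Christoffel symbols $\Gamma$, put
\[
\zeta_x(y)=(y-x)+\tfrac12\Gamma_x(y-x,y-x)\in T_xX .
\]
This is smooth in $(x,y)$ and holomorphic in $y$. At $y=x$ it satisfies
$\zeta_x=0$, $d\zeta_x=\mathrm{id}$ and $\nabla d\zeta_x=0$. These properties
are intrinsic, and they survive gluing by a partition of unity in the variable
$x$. Glue in this way and invert $\zeta_x$. We obtain holomorphic charts
$\Phi_x$, defined near the ball $B=\{v\in T_xX:|v|\le\delta\}$ for a fixed small
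$\delta>0$, such that $\Phi_x(0)=x$ and $\Phi_x(v)$ is smooth in $(x,v)$.

Identify $T_xX$ unitarily with $\C^n$. In the chart $\Phi_x$ the Christoffel
symbols vanish at $0$, so
\begin{equation}\label{normal}
g_{i\bar j}(v)=\delta_{ij}+O(|v|^2).
\end{equation}
Take the frame of $L$ from a fixed finite trivialising cover, and rescale it by
a constant so that $\varphi(0)=0$. From now on $\varphi$ and $J$ refer to this
chart and frame. By compactness, all implied constants in this section are
independent of $x$, $v$ and $k$.

For a function $u$ on $B$, define the circle average
$\Av u(v)=\frac1{2\pi}\int_0^{2\pi}u(e^{i\theta}v)\,d\theta$.

\begin{lem}\label{local}
Let $r\in\{1,2\}$, and let $u$ be a continuous real function on $B$ with
\[
\Av u=r\Av(\log J-k\varphi)+O(|v|^4).
\]
Then every holomorphic function $f$ on $B$ satisfies
\[
\int_B|f|^2e^u\,d\lambda\ \ge\ \frac{|f(0)|^2}{(rk)^n}
\Bigl(1-\frac{(2r-1)\mu}{rk}-O(k^{-2})\Bigr),
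\]
with an error term independent of $f$.
\end{lem}

\begin{proof}
We may assume $f(0)\ne0$. Convexity of the exponential and the sub-mean value
inequality for $\log|f|^2$ give
\[
\Av(|f|^2e^u)\ge\exp\Av(\log|f|^2+u)\ge|f(0)|^2e^{\Av u}.
\]
Averaging does not change integrals over $B$, so it suffices to bound
$\int_Be^{\Av u}d\lambda$ from below.

Averaging kills every monomial $v^\alpha\bar v^\beta$ with $|\alpha|\ne|\beta|$.
Let $q$ be the part of bidegree $(2,2)$ of the Taylor series of $\varphi$, and
let $\Delta=\sum_i\partial_i\partial_{\bar i}$. By \eqref{normal} we have
$\log J=\Delta\varphi-n+O(|v|^4)$. Hence
\[
\Av\varphi=|v|^2+q+O(|v|^6),\qquad \Av\log J=\Delta q+O(|v|^4),\qquad
\Delta^2q=-2S(x)=-2\mu .
\]
The last equality is the only place where we use the cscK condition. Put $m=rk$.
Since $e^y\ge1+y$, there is a constant $C$ with
\[
e^{\Av u}\ge e^{-m|v|^2}\bigl(1-mq+r\Delta q-Cm|v|^6-C|v|^4\bigr).
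\]
Integrating the right side over $\C^n$ instead of $B$ makes an exponentially
small difference. For a polynomial $P$ of bidegree $(d,d)$ one checks on
monomials that
\[
\int_{\C^n}Pe^{-m|v|^2}d\lambda=m^{-n-d}\,\frac{\Delta^dP}{d!}.
\]
The integral of the right side is therefore
$m^{-n}\bigl(1+\mu/m-2r\mu/m+O(m^{-2})\bigr)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mv}]
(a) Apply Lemma \ref{local} with $r=1$ and $u=\log J-k\varphi$ to the function
representing $s$ in the chart $\Phi_x$. This gives
\[
\int_X|s|^2d\nu\ge\frac{|s(x)|^2}{a_0k^n}\Bigl(1-\frac\mu k-O(k^{-2})\Bigr)
=\frac{|s(x)|^2}{N_k}\bigl(1-O(k^{-2})\bigr).
\]

(b) We apply the lemma on balls transverse to the diagonal. Define
\[
\Psi(x,v)=\bigl(\Phi_x(v),\Phi_x(-v)\bigr)\in X\times X .
\]
To compute its Jacobian over a point $x_0$, trivialise $TX$ near $x_0$ by a
smooth unitary frame. Use the chart $\Phi_{x_0}$ for the variable $x$ and for
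both factors of the target. In these coordinates $\Phi_0(v)=v$ and $\Phi_x(0)=x$.
Let $A(v)$ be the real $2n\times2n$ matrix of the derivative of $\Phi_x(v)$ in
$x$ at $x=0$. Then $A(0)=I$. The entries of $A$ are real or imaginary parts of
holomorphic functions of $v$, so $\Av A=I$. We have
\[
d\Psi_{(0,v)}=\begin{pmatrix}A(v)&I\\A(-v)&-I\end{pmatrix},\qquad
|\det d\Psi_{(0,v)}|=4^n|D(v)|,\qquad D(v):=\det\frac{A(v)+A(-v)}2 .
\]
The matrix $Q(v)=\frac12(A(v)+A(-v))-I$ is $O(|v|^2)$ and has $\Av Q=0$. For
small $\delta$ it follows that $D>0$ and $\log D=\tr Q+O(|v|^4)$, so
\begin{equation}\label{jac}
\Av\log D=O(|v|^4).
\end{equation}

The map $\Psi$ is a local diffeomorphism, and it is injective on the compact
zero section. So it is injective on $\{|v|\le\delta\}$ if $\delta$ is small. It
pulls $dV\,dV$ back to $4^nD(v)J(v)J(-v)\,d\lambda(v)\,dV(x)$. Therefore
\[
\int_{X\times X}|G|^2\,dV\,dV\ \ge\
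4^n\int_X\Bigl(\int_B|f_x|^2e^{u_x}\,d\lambda\Bigr)dV(x),
\]
where $f_x$ is the holomorphic function representing $v\mapsto G(\Psi(x,v))$, so
that $|f_x(0)|=|G(x,x)|$, and
\[
u_x(v)=(\log J-k\varphi)(v)+(\log J-k\varphi)(-v)+\log D(v).
\]
By \eqref{jac}, Lemma \ref{local} applies with $r=2$. Dividing by $a_0^2$, we get
\[
\int_{X\times X}|G|^2\,d\nu\,d\nu\ \ge\
\frac{2^n}{a_0k^n}\Bigl(1-\frac{3\mu}{2k}-O(k^{-2})\Bigr)
\int_X|G(x,x)|^2\,d\nu .
\]
This proves (b), because
$\dfrac{N_{2k}}{N_k^2}=\dfrac{2^n}{a_0k^n}
\Bigl(1+\dfrac{\mu}{2k}-\dfrac{2\mu}{k}+O(k^{-2})\Bigr)$.
\end{proof}

\section{Doubling the degree}

A \emph{filtration} of $R=\bigoplus_{k\ge0}R_k$ will mean a decreasing sequence
of subspaces $(F^jR_k)_{j\in\Z}$ of each $R_k$ with two properties:
\begin{itemize}
\item $F^iR_k\cdot F^jR_l\subset F^{i+j}R_{k+l}$;
\item for some constant $\Lambda$, we have $F^jR_k=R_k$ for $j\le-\Lambda k$ and
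$F^jR_k=0$ for $j>\Lambda k$.
\end{itemize}
Its total and mean weights in degree $k$ are
\[
w(k)=\sum_jj\,\dim\bigl(F^jR_k/F^{j+1}R_k\bigr),\qquad \bar w(k)=w(k)/N_k .
\]

\begin{prop}\label{double}
If $c_1(L)$ contains a cscK metric, then every filtration satisfies
\[
\bar w(2k)\ge2\bar w(k)-O(1/k).
\]
In particular, if $w(k)=b_0k^{n+1}+b_1k^n+O(k^{n-1})$, then
\[
\DF:=\frac{b_0a_1-b_1a_0}{a_0^2}\ge0 .
\]
\end{prop}

\begin{proof}
Use the inner products of $L^2(\nu)$. By Gram--Schmidt, $R_k$ has an orthonormal
basis $(s_i)$ with integer weights $w_i$ such that each $F^aR_k$ is spanned by
the $s_i$ with $w_i\ge a$. Choose such a basis $(\sigma_l)$ of $R_{2k}$, with
weights $w'_l$. The function $\rho=\sum_i|s_i|^2$ has integral $N_k$. Since
$\rho(x)=\max_{\|s\|=1}|s(x)|^2$, Proposition \ref{mv}(a) gives
$\rho\le(1+\eta_k)N_k$.

Define a probability distribution on triples $(i,j,l)$ by
\[
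p_{ijl}=\frac{|\langle s_is_j,\sigma_l\rangle|^2}{T},\qquad
T=\sum_{i,j}\|s_is_j\|^2=\int_X\rho^2\,d\nu\ \ge\ N_k^2 .
\]
As $s_is_j\in F^{w_i+w_j}R_{2k}$, we have $p_{ijl}=0$ unless $w'_l\ge w_i+w_j$.
Thus
\begin{equation}\label{avg}
\sum_{i,j,l}p_{ijl}\,(w'_l-w_i-w_j)\ge0 .
\end{equation}

Let $M\colon R_k\otimes R_k\to R_{2k}$ be multiplication. It is restriction from
$X\times X$ to the diagonal, so Proposition \ref{mv}(b) gives
$\|M^*\|^2=\|M\|^2\le(1+\eta_k)N_k^2/N_{2k}$. The marginals of $p$ therefore
satisfy
\[
\sum_{j,l}p_{ijl}=\frac1T\int_X|s_i|^2\rho\,d\nu\le\frac{1+\eta_k}{N_k},
\qquad
\sum_{i,j}p_{ijl}=\frac{\|M^*\sigma_l\|^2}{T}\le\frac{1+\eta_k}{N_{2k}},
\]
and the marginal in $j$ equals the marginal in $i$. If a probability vector
$(y_1,\dots,y_N)$ has all entries at most $(1+\eta)/N$, then
$\sum|y_i-1/N|=2\sum(y_i-1/N)_+\le2\eta$. So each marginal is within $2\eta_k$
of the uniform distribution in $\ell^1$. Since $|w_i|\le\Lambda k$ and
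$|w'_l|\le2\Lambda k$, inequality \eqref{avg} gives
\[
\bar w(2k)-2\bar w(k)\ge-8\Lambda k\,\eta_k .
\]
This is the first claim, as $\eta_k=O(k^{-2})$. In the second claim we have
$\bar w(k)=(b_0/a_0)k-\DF+O(1/k)$, so $\bar w(2k)-2\bar w(k)\to\DF$.
\end{proof}

\section{The slope inequality}\label{sec:slope}

By continuity, it suffices to prove \eqref{slope} for rational
$c\in(0,\epsilon(Z))$. Then $L-cE$ is ample. Replacing $(L,c)$ by $(dL,dc)$
divides both sides of \eqref{slope} by $d$, and preserves the existence of a
cscK metric. So we may assume that $c$ is an integer and that $L$ and $L-cE$ are
globally generated.

The blow-up $\Xh$ is an integral projective variety, and $H^0(\Xh,kL)=R_k$
because $X$ is normal. Define a filtration by the order of vanishing along $E$,
capped at $ck$:
\begin{equation}\label{filt}
F^jR_k=\begin{cases}
R_k,& j<0,\\
H^0(\Xh,kL-jE),& 0\le j\le ck,\\
0,& j>ck.
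\end{cases}
\end{equation}
The next lemma is purely algebraic. Its last assertion is needed only in
Section \ref{sec:K}.

\begin{lem}\label{count}
The filtration \eqref{filt} has $w(k)=b_0k^{n+1}+b_1k^n+O(k^{n-1})$, where
\[
b_0=\int_0^ca_0(x)\,dx>0,\qquad
b_1=\int_0^c\bigl(a_1(x)+\tfrac12a_0'(x)\bigr)dx .
\]
The algebra $\bigoplus_{k\ge0}\bigoplus_{j=0}^{ck}F^jR_k$ is finitely generated.
\end{lem}

\begin{proof}
Let $Y=\Proj_{\Xh}\Sym(\cO\oplus\cO(-E))$, a $\PP^1$-bundle over $\Xh$, and let
$H=L+\cO_Y(c)$. For $k\ge0$,
\begin{equation}\label{sum}
H^i(Y,kH)=\bigoplus_{j=0}^{ck}H^i(\Xh,kL-jE).
\end{equation}
In particular $w(k)=\sum_{j=1}^{ck}\dim F^jR_k=h^0(Y,kH)-N_k$. By the trapezium
rule,
\begin{align*}
\chi(Y,kH)&=\sum_{j=0}^{ck}\bigl(k^na_0(j/k)+k^{n-1}a_1(j/k)\bigr)+O(k^{n-1})\\
&=b_0k^{n+1}+\Bigl(\frac{a_0(0)+a_0(c)}2+\int_0^ca_1(x)\,dx\Bigr)k^n+O(k^{n-1}).
\end{align*}
Subtracting $N_k=a_0(0)k^n+O(k^{n-1})$ leaves $b_0k^{n+1}+b_1k^n+O(k^{n-1})$. So
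the first assertion follows once we show that $h^i(Y,kH)=O(k^{n-1})$ for $i>0$.

For $k=1$, the summands $j=0$ and $j=c$ of $H^0(Y,H)$ have no common zero. Hence
$H=\psi^*\cO(1)$ for a morphism $\psi\colon Y\to\PP^N$. Since
$H^{n+1}=(n+1)!\,b_0>0$, this morphism is generically finite onto its image. Let
$\Sigma\subset\psi(Y)$ be the closed set of points whose fibre has positive
dimension. Its preimage is a proper closed subset of the $(n+1)$-dimensional
variety $Y$, so $\dim\Sigma\le n-1$. For $i>0$ the sheaf $R^i\psi_*\cO_Y$ is
supported on $\Sigma$. The Leray spectral sequence and Serre's theorem now give,
for $k\gg0$,
\[
h^i(Y,kH)=h^0\bigl(\PP^N,(R^i\psi_*\cO_Y)(k)\bigr)=O(k^{n-1}).
\]
Finally, by \eqref{sum} the algebra in the statement is
$\bigoplus_{k\ge0}H^0(\PP^N,(\psi_*\cO_Y)(k))$. By Serre's theorem it is finite
over a polynomial ring.
\end{proof}

By Lemma \ref{count}, the filtration \eqref{filt} has
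\begin{equation}\label{DFslope}
\DF=\frac{b_0}{a_0}\bigl(\mu-\mu_c(\cI_Z)\bigr),\qquad \frac{b_0}{a_0}>0 .
\end{equation}
If $c_1(L)$ contains a cscK metric, then $\DF\ge0$ by Proposition \ref{double}.
This proves \eqref{slope}, the first assertion of Theorem \ref{main}. \qed

\section{K-semistability}\label{sec:K}

The other two implications need only the standard dictionary between filtrations
and test configurations, which we spell out. We use the conventions of
\cite{RT1}. A \emph{test configuration} is a flat projective
$\C^\times$-equivariant family $(\cX,\cL)\to\C$ of $\mathbb Q$-polarised schemes
whose fibre over $1$ is $(X,L)$. The coordinate $t$ on $\C$ has weight $-1$. For
large divisible $k$, the total weight of the action on $H^0(\cX_0,k\cL)$ is a
polynomial $b_0k^{n+1}+b_1k^n+\cdots$. The \emph{Donaldson--Futaki invariant} is
$(b_0a_1-b_1a_0)/a_0^2$. It is unchanged when $L$ and $\cL$ are multiplied by the
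same positive integer. The pair $(X,L)$ is \emph{K-semistable} if this invariant
is always nonnegative.

The \emph{Rees algebra} of a filtration is
\begin{equation}\label{rees}
\cR=\bigoplus_{k\ge0}\bigoplus_{j\in\Z}t^{-j}F^jR_k\ \subset\ R[t,t^{-1}].
\end{equation}
The part of $\cR/t\cR$ of degree $k$ and weight $j$ is $F^jR_k/F^{j+1}R_k$. So
the total weight of $(\cR/t\cR)_k$ is $w(k)$.

\begin{proof}[Proof that K-semistable implies slope semistable]
Make the reductions of Section \ref{sec:slope}, and let $\cR$ be the Rees algebra
of \eqref{filt}. It is generated by $t$ and its summands with $0\le j\le ck$, so
it is finitely generated by Lemma \ref{count}. It is torsion-free over
$\cR_0=\C[t]$, and $\cR[t^{-1}]=R[t,t^{-1}]$. Hence $(\Proj\cR,\cO(1))$ is a test
configuration. Its central fibre is $\Proj(\cR/t\cR)$, so its Donaldson--Futaki
invariant is \eqref{DFslope}. K-semistability now gives $\mu_c(\cI_Z)\le\mu$.
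\end{proof}

\begin{proof}[Proof that cscK implies K-semistable]
Let $(\cX,\cL)$ be a test configuration. After passing to a multiple, $\cL$ is an
equivariant line bundle. The action identifies the family over $\C^\times$ with
$(X,L)\times\C^\times$. By flatness, restriction embeds
$\cR=\bigoplus_{k\ge0}H^0(\cX,k\cL)$ in $\cR[t^{-1}]=R[t,t^{-1}]$ as an invariant
$\C[t]$-subalgebra. Its weight decomposition therefore has the form
\eqref{rees}, with the subspaces $F^jR_k$ decreasing and multiplicative.

For a suitable $\Lambda$, finite generation of $\cR$ gives $F^jR_k=0$ for
$j>\Lambda k$, and finite generation of $R$ gives $F^jR_k=R_k$ for
$j\le-\Lambda k$. So $F$ is a filtration. By Serre vanishing,
$H^0(\cX_0,k\cL)=(\cR/t\cR)_k$ for $k\gg0$, and this space has total weight
$w(k)$. Proposition \ref{double} shows that the Donaldson--Futaki invariant is
nonnegative.
\end{proof}

This completes the proof of Theorem \ref{main}.

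\end{document}
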